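\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[The genus of curves from powers of units]
{On the genus of the curves arising from powers of explicit cubic units:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an integer $b\neq0,1$ the cubic field defined by $x^3-3bx-b^3$ contains an
explicit unit $\eta_b$. To study when $\eta_b$ is a $q$-th power, Kimura and
Umemoto introduced a plane curve $C_q$ of degree $2q$, and they showed that for
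all $q\ge1$ it is reduced and geometrically irreducible, with
\[
  g(C_q)=\binom{q-1}{2}.
\]
We give a shorter proof, which needs no auxiliary curve and no case distinction
on $q$. The curve covers the $b$-line with degree $q^2$, and the monodromy is
generated by four reflections. This yields the irreducibility by a few lines of
group theory, and the genus by a single Riemann--Hurwitz count.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The family}\label{sec:family}
Let $b\neq0,1$ be an integer. The cubic $f_b(x)=x^3-3bx-b^3$ has negative
discriminant $-27b^3(b^3-4)$, and its real root $\theta$ generates a cubic field
of unit rank one. The number $\eta_b=1/(b+1-\theta)$ is a unit of this field,
being a root of
\begin{equation}\label{eq:h}
  h_b(X):=X^3f_b(b+1-X^{-1})=X^3-3(b^2+b+1)X^2+3(b+1)X-1 .
\end{equation}
Kimura and Umemoto proved in \cite{KU1} that $\eta_b$ is fundamental for a set
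of $b$ of positive density. In \cite{KU2} they study the $b$ for which it is the
$q$-th power of another unit.

\subsection{The curves}\label{sec:curves}
Let $t_1,t_2,t_3$ be the roots of $X^3-BX^2+AX-1$, and put
$p_k(A,B)=\sum_it_i^{\,k}$. These power sums lie in $\Z[A,B]$, since
\begin{equation}\label{eq:newton}
  p_0=3,\quad p_1=B,\quad p_2=B^2-2A,\qquad
  p_k=Bp_{k-1}-Ap_{k-2}+p_{k-3}\quad(k\ge3).
\end{equation}
Inverting the $t_i$ exchanges $A$ and $B$, and $t_1t_2t_3=1$. Therefore
\begin{equation}\label{eq:power}
  \prod_i(X-t_i^{\,q})=X^3-p_q(A,B)X^2+p_q(B,A)X-1 .
\end{equation}
Equating \eqref{eq:power} with \eqref{eq:h} and eliminating $b$, one arrives at
the curve of \cite{KU2}:
\begin{equation}\label{eq:Cq}
  C_q\ :\quad F_q(A,B):=p_q(B,A)^2-3p_q(B,A)+9-3p_q(A,B)=0 .
\end{equation}

\subsection{Results}\label{sec:results}
We give a new proof of the main theorem of \cite{KU2}.

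\begin{theoremA}[Kimura--Umemoto]\label{thmA}
Let $q$ be a positive integer. Then $F_q$ has degree $2q$ and is irreducible in
$\C[A,B]$; in particular $F_q$ is squarefree and $C_q$ is geometrically
irreducible. The genus of the smooth projective model of $C_q$ is
\[
  g(C_q)=\binom{q-1}{2}.
\]
\end{theoremA}

From this and Faltings' theorem, Kimura and Umemoto deduce that for fixed
$q\ge4$ the unit $\eta_b$ is a $q$-th power for only finitely many $b$. We do
not revisit this or their other arithmetic results.

The proof in \cite[\S\S3--6]{KU2}, the only earlier one that we know, climbs a
tower and comes down again. It passes from the $b$-line to the splitting curve
of $h_b$, of genus $1$, then to a Kummer cover of that curve, of genus
$3q^2-3q+1$, and finally takes the quotient by $S_3$. The Kummer cover is shown
to be connected by means of the valuations at infinity. These span only a
sublattice of index $3$, so the case $3\mid q$ requires a further argument on
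the curve of genus $1$, showing that a ratio of two roots of $h_b$ is not a cube
\cite[Lemma~5.1]{KU2}.

We work instead with the map from $C_q$ to the $b$-line itself. Its monodromy
group is generated by the loops around the four \emph{finite} branch points,
and these act as reflections. Because of this, a single simple zero of a root of
$h_b$ at infinity is enough to make the group transitive
(Proposition~\ref{prop:trans}), and the prime $3$ plays no special role. The
same loops give the genus. The auxiliary curves, the Kummer theory, the lemma on
cubes, the expansion of the roots at $b=0$ and the descent are thus all
unnecessary. Beyond basic facts on analytic continuation and covering spaces, we
quote only the Riemann--Hurwitz formula, and we use no machine computation.

\subsection{Relation to known constructions}\label{sec:known}
No result of \cite{KU1,KU2} is assumed, but several ingredients come from
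\cite{KU2}: the description of $C_q$ as the inverse image of a parabola under a
generically unramified map $\Phi_q$, the use of the discriminant and of the
expansion at infinity, and the computation of $\deg F_q$. Our count of the
sheets fixed by a reflection corresponds to a count in
\cite[Proposition~6.1]{KU2}.

The map $\Phi_q$ is the generalized Chebyshev map of type $A_2$
\cite{HoffmanWithers,Veselov}. Bowman \cite{Bowman} determined its iterated
monodromy group over the whole complement of the discriminant, whereas we need
the monodromy over one particular curve. The group that we find is the
reflection group $G(q,q,3)$ of Shephard and Todd \cite{ShephardTodd}. The device
used to recognize it, rescaling a basis until some of the reflections become
permutations, is borrowed from the classification of imprimitive reflection
groups; see Cohen \cite[\S2]{Cohen}. Families of covers of the line with this
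group were studied by Biggers and Fried \cite{BiggersFried} and by Allcock and
Hall \cite{AllcockHall}.

\subsection{Outline}\label{sec:outline}
In \S\ref{sec:setup} we describe the sheets of $C_q$ over the $b$-line, and in
\S\ref{sec:monodromy} we show that they are permuted transitively.
Theorem~\ref{thmA} follows in \S\ref{sec:genus}.

\section{Setup}\label{sec:setup}

From now on $q\ge1$ is fixed, $b$ is a complex variable, and curves are taken
over $\C$. We write $\mu_q$ for the group of $q$-th roots of unity.

Put $\beta=\frac13p_q(B,A)-1$, so that $F_q=9(\beta^2+\beta+1)-3p_q(A,B)$. By
\eqref{eq:power}, a point $(A,B)$ lies on $C_q$ and has $\beta(A,B)=b$ if and
only if $\prod_i(X-t_i^{\,q})=h_b(X)$. In particular $\beta\colon C_q\to\C$ has
finite fibers.

By \eqref{eq:h}, the roots of $h_b$ have product $1$, and their reciprocals are
$b+1$ minus the roots of $f_b$. So $h_b$ has the same discriminant as $f_b$,
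namely $-27b^3(b^3-4)$. Let $\Sigma$ be the set of its four zeros, and put
\[
  U=\C\setminus\Sigma,\qquad C_q^\circ=C_q\cap\beta^{-1}(U).
\]
Then $C_q\setminus C_q^\circ$ is finite.

Fix $b_0\in U$, and let $e_1,e_2,e_3$ be the roots of $h_b$, regarded as
holomorphic germs at $b_0$. Let $R_i$ be the set of the $q$ germs $t$ with
$t^q=e_i$. By a \emph{sheet} we mean a set $\{t_1,t_2,t_3\}$ with $t_i\in R_i$
and $t_1t_2t_3=1$. Any two members of a sheet can be prescribed and determine
the third, so there are $q^2$ sheets.

\begin{lemma}\label{lem:cover}
The differential $dF_q$ vanishes nowhere on $C_q^\circ$, and
$\beta\colon C_q^\circ\to U$ is an unramified covering of degree $q^2$. Its
local sections at $b_0$ are $(A,B)=(\sum_{i<j}t_it_j,\sum_it_i)$, where
$\{t_1,t_2,t_3\}$ runs over the sheets.
\end{lemma}

\begin{proof}
Let $\Phi_q(A,B)=(p_q(B,A),p_q(A,B))$, and let $V\subset\C^2$ be an open ball
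such that $X^3-B'X^2+A'X-1$ has distinct roots for all $(A',B')\in V$. The roots
are holomorphic and nowhere zero on $V$, so there are $q^2$ ways to choose
holomorphic $q$-th roots of them with product $1$. On taking symmetric
functions, each choice gives a holomorphic section of $\Phi_q$ over $V$. The
images of these sections cover $\Phi_q^{-1}(V)$ by \eqref{eq:power}, and they
are disjoint because the three roots are distinct. By the chain rule $d\Phi_q$
is invertible along each section. Hence $\Phi_q$ is an unramified covering of
degree $q^2$ over $V$.

Now $F_q=F_1\circ\Phi_q$, where $F_1=A^2-3A+9-3B$ has nowhere vanishing
differential. The lemma follows by restricting $\Phi_q$ over the parabola
$F_1=0$, which is parametrized isomorphically by
$b\mapsto(3(b+1),3(b^2+b+1))$.
\end{proof}

\section{The monodromy group}\label{sec:monodromy}

Let $G$ be the group of permutations of $R_1\sqcup R_2\sqcup R_3$ obtained by
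analytic continuation along loops in $U$ based at $b_0$. By
Lemma~\ref{lem:cover}, its action on the sheets is the monodromy action of
$C_q^\circ\to U$. Every element of $G$ permutes the three sets $R_i$ and
commutes with multiplication by $\mu_q$. It also preserves each product
$t_1t_2t_3$ with $t_i\in R_i$, because such a product is a constant in $\mu_q$.

For $\xi_1,\xi_2,\xi_3\in\mu_q$ let $[\xi_1,\xi_2,\xi_3]$ be the permutation
that multiplies each $R_i$ by $\xi_i$. Call an element of $G$ a \emph{reflection
of type} $(i\,j)$ if it exchanges $R_i$ with $R_j$ and fixes the third set $R_k$
pointwise. For any choice of $t_1\in R_1$, $t_2\in R_2$, $t_3\in R_3$, the
invariance of the product shows that such an element has the form
\begin{equation}\label{eq:refl}
  t_i\mapsto\xi t_j,\qquad t_j\mapsto\xi^{-1}t_i,\qquad t_k\mapsto t_k
  \qquad(\xi\in\mu_q).
\end{equation}
In particular it has order $2$. A \emph{loop around} $s\in\Sigma\cup\{\infty\}$
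goes from $b_0$ to a point near $s$, circles $s$ once, and returns by the same
path.

\begin{lemma}\label{lem:local}
\leavevmode
\begin{enumerate}
\item[(i)] A loop around a point $s\in\Sigma$ acts as a reflection.
\item[(ii)] The roots of $h_b$ are meromorphic at $b=\infty$, of orders
  $1,1,-2$. With a suitable numbering of the roots, a loop around $\infty$ acts
  as $\tau=[\zeta,\zeta,\zeta^{-2}]$, where $\zeta$ generates $\mu_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The discriminant has odd order at $s$, so the loop changes the sign of its
square root $\prod_{i<j}(e_i-e_j)$. It therefore exchanges two roots $e_i,e_j$,
and the third root $e_k$ is single-valued on a punctured disc about $s$. As
$h_b$ is monic, both $e_k$ and $1/e_k=e_ie_j$ are bounded there. So $e_k$
extends to a holomorphic function without zeros on the whole disc, and its
$q$-th roots are single-valued.

(ii) With $u=1/b$ we have
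\[
  h_b(uz)=u^3z^3-3(1+u+u^2)z^2+3(1+u)z-1 .
\]
At $u=0$ this is $-3z^2+3z-1$, whose two roots are simple and nonzero. By the
implicit function theorem, $h_b$ has two roots $uz_1(u)$ and $uz_2(u)$ with
$z_1,z_2$ holomorphic and nonzero at $u=0$. The third root is
$u^{-2}/(z_1z_2)$. The loop multiplies $u^{1/q}$ by a generator $\zeta$ of
$\mu_q$, and so acts as stated.
\end{proof}

\begin{proposition}\label{prop:trans}
$G$ is transitive on the sheets. Hence $C_q^\circ$ is connected.
\end{proposition}

\begin{proof}
The group $\pi_1(U,b_0)$ is generated by loops around the points of $\Sigma$, so
$G$ is generated by reflections. Suppose that all of them had the same type
$(i\,j)$. Then $e_k$ would be single-valued on $U$ and, as in the proof of
Lemma~\ref{lem:local}(i), would extend to $\C$ without zeros or poles. By
Lemma~\ref{lem:local}(ii) it would be a rational function whose order is nonzero
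at $\infty$ and nowhere else, which is impossible. So $G$ contains reflections
of two types, and conjugating one by the other gives the third type.

Take reflections $r$ of type $(1\,2)$ and $r'$ of type $(2\,3)$. Choose
$t_2\in R_2$ and put $t_1=r(t_2)$, $t_3=r'(t_2)$; the product $t_1t_2t_3$ need
not be $1$. Then $r$ and $r'$ generate a subgroup $S_3\subset G$ that permutes
$t_1,t_2,t_3$ in all possible ways. Consider the group
\[
  M=\{\xi\in\mu_q\ :\ [\xi,\xi^{-1},1]\in G\}.
\]
Conjugation by $S_3$ shows that $M$ does not depend on the order in which the
entries $\xi,\xi^{-1},1$ are written.

Write an arbitrary reflection in the form \eqref{eq:refl}, and follow it by the
transposition $(i\,j)\in S_3$. The result multiplies $R_i,R_j,R_k$ by
$\xi,\xi^{-1},1$, so $\xi\in M$. Thus every reflection preserves the set
\[
  Mt_1\cup Mt_2\cup Mt_3 ,
\]
and therefore all of $G$ does. Since $\tau(t_1)=\zeta t_1$, we get $\zeta\in M$,
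that is, $M=\mu_q$. Consequently $G$ contains
$[\xi_1,1,\xi_1^{-1}]\,[1,\xi_2,\xi_2^{-1}]$ for all $\xi_1,\xi_2\in\mu_q$, and
these elements carry any sheet to any other.
\end{proof}

\section{The genus}\label{sec:genus}

We use the Riemann--Hurwitz formula in the following form
\cite[Ch.~II, \S4 and Ch.~III, \S4]{Miranda}. Let $Y\to\mathbf{P}^1$ be a map of
degree $d\ge1$ from a connected smooth projective curve, unramified outside a
finite set of points $s\in\mathbf{P}^1$. If the monodromy around $s$ has $c_s$
cycles, fixed points included, then
\begin{equation}\label{eq:RH}
  2g(Y)-2=-2d+\sum_s(d-c_s).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Induction with \eqref{eq:newton} shows that $p_q(A,B)-B^q$ has degree less than
$q$. So $F_q-A^{2q}$ has degree less than $2q$, and $\deg F_q=2q$.

Suppose that $F_q=HH'$ with $H,H'\in\C[A,B]$ nonconstant. Each factor has
infinitely many zeros, and hence a zero on $C_q^\circ$. They have no common zero
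there, since $dF_q\neq0$ by Lemma~\ref{lem:cover}. Their zero sets thus
disconnect $C_q^\circ$, contrary to Proposition~\ref{prop:trans}. So $F_q$ is
irreducible.

The smooth curve $C_q^\circ$ is the complement of a finite set in the smooth
projective model $Y$ of $C_q$. Hence $\beta\colon Y\to\mathbf{P}^1$ has degree
$q^2$, and over $U$ it is the covering of Lemma~\ref{lem:cover}. It remains to
count the cycles on the sheets of the permutations in Lemma~\ref{lem:local}.

A reflection $r$ of type $(i\,j)$ fixes the sheet $\{t_1,t_2,t_3\}$ if and only
if $t_j=r(t_i)$. This holds for exactly $q$ sheets, one for each $t_i\in R_i$,
and the other sheets are exchanged in pairs. So each of the four points of
$\Sigma$ contributes $(q^2-q)/2$ to the sum in \eqref{eq:RH}. A power $\tau^n$
fixes a given sheet if and only if $\zeta^n=1$. So $\tau$ has $q$ cycles of
length $q$, and $\infty$ contributes $q^2-q$. Therefore
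\[
  2g(Y)-2=-2q^2+4\cdot\frac{q^2-q}{2}+(q^2-q)=q^2-3q ,
\]
and $g(Y)=(q-1)(q-2)/2$.
\end{proof}

\begin{remark}\label{rem:line}
The proof also shows why the answer is the genus of a smooth plane curve of
degree $q$. Replace the parabola $F_1=0$ by the line $A+B=0$, that is, replace
$h_b$ by $X^3-bX^2-bX-1$. The discriminant $b^4-18b^2-27$ has four simple zeros.
At infinity the roots are meromorphic and asymptotic to $-1/b$, $b$ and $-1$, so
that $\tau=[\zeta,\zeta^{-1},1]$. No root is single-valued on $U$: it would have
to be the constant $-1$, where the cubic takes the value $-2$. The rest of the
argument is unchanged. Thus the curve $p_q(A,B)+p_q(B,A)=0$ is irreducible of
genus $\binom{q-1}{2}$, and as it has degree $q$, its projective closure is
smooth. This smooth plane curve and $C_q$ both cover $\mathbf{P}^1$ with degree
$q^2$, and the two covers have the same ramification indices.
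\end{remark}

\end{document}
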